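\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}

\begin{document}
\title[Local times of killed and reflected walks]{A short proof of the universality of local times of killed and reflected random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov and Wachtel found the scaling limits of local times of asymptotically
stable random walks which are killed or reflected at zero. Their proof rests on
local limit theorems for walks conditioned to stay positive. In this note we
obtain both of their theorems from Fourier inversion and the Markov property.
The main step is a formula which represents the discounted Green function of the
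killed walk as a Lipschitz functional of the resolvent of the free walk. The
argument also shows that their regularity assumption on the ladder heights can
be dropped.
\end{abstract}

\keywords{Random walk, local time, Green function, second Ray--Knight theorem}
\subjclass{Primary 60G50; Secondary 60G40, 60J45}
\maketitle

\section{Introduction}
Consider a random walk $\{S_n\}$ on $\mathbb Z$ whose increments $X_1,X_2,\ldots$
are distributed as $X$, with $\e X=0$. We take the walk to be irreducible. This
is implicit in \cite{DW16}, and without it some levels are never visited. No
further aperiodicity is needed.

Let either $1<\alpha<2$ and $|\beta|\le1$, or $\alpha=2$ and $\beta=0$. The
notation $X\in\mathcal D(\alpha,\beta)$ means that, for an increasing function
$c$ which varies regularly with index $1/\alpha$ and for $S_0=0$,
\begin{equation}\label{stable}
\e e^{itS_n/c(n)}\to e^{-\psi(t)},\qquad
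\psi(t):=|t|^\alpha\left(1-i\beta\,\mathrm{sgn}(t)\tan\frac{\pi\alpha}2\right).
\end{equation}
The inverse function $c^{-1}$ has index $\alpha>1$, so that
$$
b_N:=\frac{c^{-1}(N)}{N}\to\infty .
$$
The killing time and the local times of the walk are
$$
\tau^-:=\min\{n\ge1:S_n\le0\},\qquad L(n,y):=\sum_{j=0}^nI(S_j=y).
$$
Denote by $Z_k^+$ the sum of the first $k$ strict ascending ladder heights, and
by $Z_k^-\ge0$ the absolute value of the sum of the first $k$ weak descending
ones. For integers $x\geq 0$ and $N>x$ put
\begin{gather*}
h^\pm(x):=\sum_{k=0}^\infty\pr(Z_k^\pm=x),\qquad H^\pm(x):=\sum_{j=0}^xh^\pm(j),\\
U(x,N):=h^+(N-x)+\sum_{k=1}^\infty\e\left[h^+(N-x+Z_k^-);Z_k^-<x\right].
\end{gather*}
The first result of Denisov and Wachtel \cite{DW16} concerns the killed walk.

\begin{theorem}\label{T1}
Let $X\in\mathcal D(\alpha,\beta)$. There is a constant
$c_{\alpha,\beta}\in(0,\infty)$, depending only on $(\alpha,\beta)$, such that
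for each fixed $x\ge0$, as $N\to\infty$,
\begin{equation}\label{T1.a}
\pr_x\left(L(\tau^-,N)>ub_N\,\big|\,L(\tau^-,N)>0\right)\to e^{-uc_{\alpha,\beta}},\quad u>0,
\end{equation}
and
\begin{equation}\label{T1.b}
\pr_x(L(\tau^-,N)>0)\sim c_{\alpha,\beta}\frac{U(x,N)}{b_N}.
\end{equation}
\end{theorem}

In \cite{DW16} the right hand side of \eqref{T1.b} is simplified under the
assumption that $h^+$ is long-tailed. This turns out to be always the case.

\begin{corollary}\label{C}
Let $X\in\mathcal D(\alpha,\beta)$. For each fixed $x\ge1$,
$$
\pr_x(L(\tau^-,N)>0)\sim c_{\alpha,\beta}H^-(x-1)\frac{h^+(N)}{b_N}.
$$
If $\sigma^2:=\e X^2$ is finite, then $c_{2,0}/b_N\sim\sigma^2/(2N)$.
\end{corollary}

The second result of \cite{DW16} deals with the reflected walk, given by $W_0=0$
and $W_{n+1}=(W_n+X_{n+1})^+$. Let $T_k$ be the time of its $k$th return to zero,
and let $L_W(n,y)$ be the number of its visits to $y\ge1$ up to time $n$. For a
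sequence of positive integers $M(N)$ set
$$
l^{(N)}(u):=\frac{1}{b_N}L_W(T_{M(N)},\lfloor uN\rfloor),\quad u>0.
$$

\begin{theorem}\label{T2}
Let $X\in\mathcal D(\alpha,\beta)$ and $M(N)\sim b_N/h^+(N)$. Then $l^{(N)}$
converges, in the sense of finite dimensional distributions, to a process
$\{\mathrm L_{\alpha,\beta}(u),u>0\}$ whose law depends only on $(\alpha,\beta)$.
\end{theorem}

\begin{remark}
In \cite{DW16} this is proved under the extra hypothesis that $h^+$ varies
regularly. As there, only positive levels are counted. The rescaled number of
returns to zero is the non-random quantity $M(N)/b_N\sim1/h^+(N)$, which may
diverge. The Laplace transform of the limit is given in closed form in
\eqref{Psi}. We do not consider tightness in a function space.\hfill$\diamond$
\end{remark}

For the simple random walk Theorem~\ref{T2} goes back to Knight \cite{Knight63}.
Related functional limit theorems for stopped walks with finite variance are due
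to Afanasyev \cite{Af22}. In the general case the difficulty lies in the
asymptotics of the Green function of the killed walk. In \cite{DW16} these are
found by summing local probabilities over time, with the help of Gnedenko's local
theorem, Doney's estimates \cite{Doney} and the results of Caravenna and Chaumont
\cite{CC13} on positive bridges. Both theorems are then deduced by the method of
moments. The later study \cite{DW22} of half spaces also goes through conditioned
local theorems.

Another route starts from Spitzer's formula \cite[\S19]{Spitzer}, which expresses
the Green function through $h^+$ and $h^-$, and so calls for local renewal
theorems for the ladder heights. It was followed by Uchiyama
\cite[Proposition~1.4 and Section~7]{Uch}, who determined the asymptotics of both
renewal sequences for walks with infinite variance. The regular variation of
$h^+$ is therefore not claimed here as a new fact.

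The proof below uses no local limit theorem, invariance principle, renewal
theorem or Wiener--Hopf factorisation. We first discount time. The resolvent of
the free walk then converges uniformly, by Fourier inversion. Next, formula
\eqref{max} shows that killing on a half-line is a Lipschitz operation on
resolvents, so the convergence passes to the killed walk. The discount is removed
by the Markov property. Finally, one linear system replaces the computation of
moments.

Most of the ingredients are classical. The Fourier step is standard, see
\cite{Spitzer}. The two decompositions behind \eqref{max} are those of Hunt's
switching identity \cite[Chapter~II]{Bertoin}, and \eqref{max} itself is a variant
of the extremal description of balayage. The linear system is the Feynman--Kac
equation, see \cite{FP99}. The reduction of Theorem~\ref{T1} to a geometric law,
the identity \eqref{U} and the use of excursions in Theorem~\ref{T2} are taken
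from \cite{DW16}. What this note adds is the use of \eqref{max} and
\eqref{discount} to transfer the limit from the free walk to the killed one.

\section{Asymptotic behaviour of the Green function}
For $x\ge0$ and $y\ge1$ let $G(x,y):=\e_xL(\tau^-,y)$. Let $p_y$ be the
probability that the walk started at $y$ is killed before it comes back to $y$.
It is positive, since $\pr(X<0)>0$. By the strong Markov property,
\begin{equation}\label{geom}
\pr_x(L(\tau^-,y)>k)=\pr_x(L(\tau^-,y)>0)(1-p_y)^k,\quad k\ge0.
\end{equation}
Summation over $k$ gives $G(y,y)=1/p_y<\infty$ and
\begin{equation}\label{hit}
G(x,y)=\pr_x(L(\tau^-,y)>0)\,G(y,y)\le G(y,y).
\end{equation}

Both theorems will follow from the next statement.

\begin{proposition}\label{P1}
There is a finite function $a=a_{\alpha,\beta}$ on $(0,\infty)^2$, positive in a
neighbourhood of the diagonal, such that
$$
\frac{G(x_N,y_N)}{b_N}\to a(u,v)\quad\text{whenever }\ \frac{x_N}N\to u>0,\ \ \frac{y_N}N\to v>0 .
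$$
\end{proposition}

\begin{proof}
Fix $\lambda>0$ and put $q:=c^{-1}(N)/(c^{-1}(N)+\lambda)$. Define
$$
R(x,y):=\sum_{n=0}^\infty q^n\pr_x(S_n=y),\qquad
G_q(x,y):=\sum_{n=0}^\infty q^n\pr_x(S_n=y,\tau^->n).
$$

\emph{Step 1. The free walk.} With $\varphi(\theta):=\e e^{i\theta X}$, Fourier
inversion gives
\begin{equation}\label{fourier}
\frac{R(x,y)}{b_N}=\frac1{2\pi q}\int_{-\pi N}^{\pi N}
\frac{e^{-it(y-x)/N}}{\lambda+c^{-1}(N)(1-\varphi(t/N))}\,dt .
\end{equation}
Taking logarithms in \eqref{stable}, we see that
$c^{-1}(s)(1-\varphi(t/s))\to\psi(t)$ for every $t$, as the real variable $s$
tends to infinity. In particular,
$\mathrm{Re}(1-\varphi(\theta))\sim1/c^{-1}(1/|\theta|)$ as $\theta\to0$. By
irreducibility, $\mathrm{Re}(1-\varphi(\theta))$ is bounded away from zero on
$\varepsilon\le|\theta|\le\pi$ for each $\varepsilon>0$.

Choose $\gamma\in(1,\alpha)$. Potter's bound \cite[Theorem~1.5.6]{BGT} states that
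$c^{-1}(s)/c^{-1}(s')\ge\frac12(s/s')^\gamma$ for $s\ge s'\ge s_0$. Hence there is
$C>0$ such that, for all large $N$,
$$
c^{-1}(N)\,\mathrm{Re}(1-\varphi(t/N))\ge C|t|^\gamma,\quad 1\le|t|\le\pi N .
$$
For $|t|\le1$ the integrand in \eqref{fourier} is at most $1/\lambda$ in modulus.
Since $q\to1$, dominated convergence yields
\begin{equation}\label{free}
\sup_{x,y\in\mathbb Z}\left|\frac{R(x,y)}{b_N}-r_\lambda\Big(\frac{y-x}N\Big)\right|\to0,
\qquad r_\lambda(z):=\frac1{2\pi}\int_{\mathbb R}\frac{e^{-itz}\,dt}{\lambda+\psi(t)} .
\end{equation}
The function $r_\lambda$ is real. Being the Fourier transform of an integrable
function, it is uniformly continuous and vanishes at infinity. Moreover,
\begin{equation}\label{scaling}
r_\lambda(z)=\lambda^{1/\alpha-1}r_1(\lambda^{1/\alpha}z),\qquad r_1(0)>0,
\end{equation}
by a change of variables and because $\mathrm{Re}\,\psi\ge0$.

\emph{Step 2. Killing.} Let $x,y\ge1$. The Markov property at $\tau^-$ gives
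\begin{equation}\label{passage}
R(x,w)=G_q(x,w)+\e_x\big[q^{\tau^-}R(S_{\tau^-},w)\big],\quad w\in\mathbb Z,
\end{equation}
where $G_q(x,w)=0$ for $w\le0$. For a measure $\mu$ of mass at most one on
$\{0,-1,-2,\ldots\}$ put
$$
f_\mu(z):=R(z,y)-\sum_{w\le0}R(z,w)\mu(w).
$$
By \eqref{passage}, $f_\mu(x)=G_q(x,y)+\e_x[q^{\tau^-}f_\mu(S_{\tau^-})]$, and so
\begin{equation}\label{error}
|G_q(x,y)-f_\mu(x)|\le\sup_{z\le0}|f_\mu(z)| .
\end{equation}
For a suitable $\mu$ the right hand side is zero. Indeed, the walk $\widehat S$
with increments $-X_k$ has resolvent $\widehat R(y,z)=R(z,y)$. Let $\widehat\tau$
be its killing time and take
$\mu(w)=\e_y[q^{\widehat\tau};\widehat S_{\widehat\tau}=w]$. Then \eqref{passage},
written for $\widehat S$ started at $y$, says precisely that $f_\mu(z)=0$ for all
$z\le0$. Consequently,
\begin{equation}\label{max}
G_q(x,y)=\max_\mu\Big\{f_\mu(x)-\sup_{z\le0}|f_\mu(z)|\Big\}.
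\end{equation}

The right hand side of \eqref{max} makes sense for any bounded Borel kernel $K$
on $\mathbb R^2$. Namely, let
\begin{gather*}
K_\mu(z,v):=K(z,v)-\int K(z,w)\mu(dw),\\
\Phi K(u,v):=\sup_\mu\Big\{K_\mu(u,v)-\sup_{z\le0}|K_\mu(z,v)|\Big\},
\end{gather*}
where now $z$ is real and $\mu$ runs over the measures of mass at most one on
$(-\infty,0]$. Directly from the definition,
\begin{equation}\label{lip}
\sup|\Phi K-\Phi K'|\le4\sup|K-K'| .
\end{equation}
Take $K^N(z,w):=R(\lfloor Nz\rfloor,\lfloor Nw\rfloor)/b_N$. Since
$z\mapsto\lfloor Nz\rfloor$ maps $(-\infty,0]$ onto the non-positive integers,
\eqref{max} reads $G_q(x,y)/b_N=\Phi K^N(x/N,y/N)$. By Step~1, $K^N$ converges
uniformly to $K(z,w):=r_\lambda(w-z)$. The function $g_\lambda:=\Phi K$ is
continuous, since its modulus of continuity is at most three times that of
$r_\lambda$. Thus \eqref{lip} implies
\begin{equation}\label{killed}
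G_q(x_N,y_N)/b_N\to g_\lambda(u,v).
\end{equation}

\emph{Step 3. Removing the discount.} Let $\zeta$ be independent of the walk,
with $\pr(\zeta>n)=q^n$ for $n\ge0$. By the Markov property at $\zeta$ and
\eqref{hit},
$$
G(x,y)-G_q(x,y)=\e_x[G(S_\zeta,y);\tau^->\zeta]\le G(y,y)\big(1-\e_xq^{\tau^-}\big).
$$
The strong Markov property gives $R(z,0)\le R(0,0)$ for all $z$. So
\eqref{passage} with $w=0$ shows that $R(x,0)\le R(0,0)\e_xq^{\tau^-}$. Therefore
\begin{equation}\label{discount}
0\le G(x,y)-G_q(x,y)\le G(y,y)\left(1-\frac{R(x,0)}{R(0,0)}\right).
\end{equation}
For $x=x_N$ the last factor converges, by \eqref{free} and \eqref{scaling}, to
$$
\delta_\lambda(u):=1-r_1(-\lambda^{1/\alpha}u)/r_1(0),
$$
and $\delta_\lambda(u)\to0$ as $\lambda\to0$.

First apply \eqref{discount} with $x=y=y_N$ and with one value of $\lambda$ for
which $\delta_\lambda(v)<1$. Together with \eqref{killed}, this gives
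$G(y_N,y_N)\le C_1b_N$ for some constant $C_1$. Then, for every $\lambda>0$,
$$
g_\lambda(u,v)\le\liminf_{N\to\infty}\frac{G(x_N,y_N)}{b_N}
\le\limsup_{N\to\infty}\frac{G(x_N,y_N)}{b_N}\le g_\lambda(u,v)+C_1\delta_\lambda(u).
$$
Letting $\lambda\to0$, we obtain convergence to the finite limit
$a(u,v):=\lim_{\lambda\to0}g_\lambda(u,v)$. This limit is defined in terms of
$\psi$ alone, and $a\ge g_\lambda$ for all $\lambda$.

Finally, the choice $\mu=0$ gives
$g_\lambda(v,v)\ge r_\lambda(0)-\sup_{z\ge v}|r_\lambda(z)|$. By \eqref{scaling}
this is positive for large $\lambda$. As $g_\lambda$ is continuous, $a$ is
positive near $(v,v)$.
\end{proof}

\begin{remark}\label{R}
For $\alpha=2$ we have $r_\lambda(z)=e^{-\sqrt\lambda|z|}/(2\sqrt\lambda)$. If $\mu$
is the mass $e^{-\sqrt\lambda v}$ placed at zero, then by \eqref{free} the right
hand side of \eqref{error} with $y=y_N$ is $o(b_N)$. Hence
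$g_\lambda(u,v)=r_\lambda(v-u)-e^{-\sqrt\lambda v}r_\lambda(u)$ and
$a_{2,0}(u,v)=\min\{u,v\}$. The value $2\min\{u,v\}$ found in \cite{DW16}
corresponds to a normal limit of variance $1$, whereas in \eqref{stable} the
variance is $2$.\hfill$\diamond$
\end{remark}

Next we consider a fixed starting point. By time reversal,
$\pr_0(S_n=y,\tau^->n)$ is the probability that $n$ is a strict ascending ladder
epoch and $S_n=y$. Summing over $n$, we get $G(0,y)=h^+(y)$.

For $1\le x<y$, cut the path at its weak descending ladder epochs. The piece with
number $k\ge0$ starts at $x-Z_k^-$. It precedes $\tau^-$ if and only if $Z_k^-<x$,
and given $Z_k^-$ its mean number of visits to $y$ is $G(0,y-x+Z_k^-)$. Thus
\begin{equation}\label{U}
\begin{split}
G(0,y)&=U(0,y)=h^+(y),\\
G(x,y)&=U(x,y)=\sum_{j=0}^{x-1}h^-(j)h^+(y-x+j),\quad 1\le x<y.
\end{split}
\end{equation}
For fixed $x$ these numbers are positive when $y$ is large. Indeed, by
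irreducibility there is a finite path from $0$ to $1$ of positive probability.
The walk can first climb by positive steps and then follow translates of this
path without being killed.

The last proposition of this section is not used for Theorem~\ref{T1}. It
supplies the property of $h^+$ which is assumed in \cite{DW16}.

\begin{proposition}\label{P2}
The sequence $h^+$ varies regularly, with an index $\kappa$ which depends only
on $(\alpha,\beta)$.
\end{proposition}

\begin{proof}
Counting only those visits to $y$ which occur at or after the first visit to $z$,
we get from \eqref{hit}
\begin{equation}\label{harnack}
G(x,y)G(z,z)\ge G(x,z)G(z,y),\quad x\ge0,\ y,z\ge1 .
\end{equation}
In the limit this shows that the relation $a(u,v)>0$ is transitive. It holds near
the diagonal, and hence for all $u,v>0$.

With $x=0$, \eqref{harnack} becomes $h^+(y)/h^+(z)\ge G(z,y)/G(z,z)$. By
Proposition~\ref{P1} the right hand side tends to one if $z\to\infty$ and
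$y/z\to1$. Exchanging $y$ and $z$, we conclude that $h^+(y)\sim h^+(z)$ whenever
$y\sim z\to\infty$. Inserting this in \eqref{U}, we have for every $v>0$
$$
\lim_{\varepsilon\to0}\limsup_{N\to\infty}
\left|\frac{G(\lfloor\varepsilon N\rfloor,\lfloor vN\rfloor)}
{H^-(\lfloor\varepsilon N\rfloor-1)\,h^+(\lfloor vN\rfloor)}-1\right|=0 .
$$
Comparing this with the case $v=1$ and applying Proposition~\ref{P1}, we get
$$
\lim_{\varepsilon\to0}\limsup_{N\to\infty}
\left|\frac{h^+(\lfloor vN\rfloor)}{h^+(N)}\cdot\frac{a(\varepsilon,1)}{a(\varepsilon,v)}-1\right|=0 .
$$
The first ratio does not involve $\varepsilon$ and the second does not involve
$N$. Therefore both converge, and
$$
\lim_{N\to\infty}\frac{h^+(\lfloor vN\rfloor)}{h^+(N)}
=\lim_{\varepsilon\to0}\frac{a(\varepsilon,v)}{a(\varepsilon,1)}\in(0,\infty),\quad v>0.
$$
A sequence for which the limit on the left exists in $(0,\infty)$ for all $v>0$
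is regularly varying, and the limit is a power $v^\kappa$, see
\cite[\S1.9]{BGT}. The right hand side depends only on $v$ and $(\alpha,\beta)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
Put $c_{\alpha,\beta}:=1/a_{\alpha,\beta}(1,1)$. By Proposition~\ref{P1},
$p_N=1/G(N,N)\sim c_{\alpha,\beta}/b_N$. According to \eqref{geom}, the left hand
side of \eqref{T1.a} equals $(1-p_N)^{\lfloor ub_N\rfloor}$, which tends to
$e^{-uc_{\alpha,\beta}}$. By \eqref{hit} and \eqref{U},
$$
\pr_x(L(\tau^-,N)>0)=p_NU(x,N),\quad N>x,
$$
and \eqref{T1.b} follows. This proves the theorem.

For fixed $x\ge1$, \eqref{U} and Proposition~\ref{P2} give
$U(x,N)\sim H^-(x-1)h^+(N)$. If $\sigma^2<\infty$, then
$c(n)\sim\sigma\sqrt{n/2}$ and $b_N\sim2N/\sigma^2$, while $c_{2,0}=1$ by
Remark~\ref{R}. This proves Corollary~\ref{C}.

\section{Proof of Theorem \ref{T2}}
Fix distinct $u_1,\ldots,u_m>0$ and numbers $s_1,\ldots,s_m\ge0$. Let $N$ be so
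large that the levels $y_i:=\lfloor u_iN\rfloor$ are distinct and positive. Put
$$
V(z):=\sum_{i=1}^m\frac{s_i}{b_N}I(z=y_i),\qquad
\xi_n:=\sum_{n\le k<\tau^-}V(S_k),\qquad F(x):=\e_xe^{-\xi_0}.
$$
The excursions of $W$ from zero are independent, and each is a copy of the walk
started at zero and run until $\tau^-$. Hence
\begin{equation}\label{exc}
\e\exp\Big\{-\sum_{i=1}^ms_il^{(N)}(u_i)\Big\}=F(0)^{M(N)} .
\end{equation}
Take expectations in the telescoping sum
$1-e^{-\xi_0}=\sum_{n<\tau^-}(e^{V(S_n)}-1)e^{-\xi_n}$ and apply the Markov
property at each time $n$. This gives
\begin{equation}\label{FK}
1-F(x)=\sum_{i=1}^mG(x,y_i)\big(e^{s_i/b_N}-1\big)F(y_i),\quad x\ge0 .
\end{equation}

For $x=y_1,\ldots,y_m$, \eqref{FK} is a linear system for the vector
$(F(y_i))_{i\le m}$, with the vector $\mathbf 1$ of ones as its right hand side.
By Proposition~\ref{P1} its matrix converges to $\mathrm{Id}+A$, where
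$A_{ji}:=a(u_j,u_i)s_i$. Choose $\delta>0$ such that $\mathrm{Id}+A$ is invertible
for all $s\in[0,\delta]^m$. For these $s$,
$$
(F(y_i))_{i\le m}\to(\mathrm{Id}+A)^{-1}\mathbf 1 .
$$
Now put $x=0$ in \eqref{FK}. Since
$G(0,y_i)=h^+(y_i)\sim u_i^\kappa h^+(N)$ and $M(N)h^+(N)\sim b_N$,
\begin{equation}\label{Psi}
M(N)(1-F(0))\to\Psi(u,s):=\sum_{i=1}^mu_i^\kappa s_i\big((\mathrm{Id}+A)^{-1}\mathbf 1\big)_i .
\end{equation}
Moreover $M(N)\to\infty$, because $h^+\le1$ and $b_N\to\infty$. So the Laplace
transform in \eqref{exc} converges to $e^{-\Psi(u,s)}$ on $[0,\delta]^m$.

As $\Psi(u,s)\to0$ for $s\to0$, the laws of the vectors
$(l^{(N)}(u_i))_{i\le m}$ form a tight sequence. The Laplace transforms of any two
of its limit points agree on $[0,\delta]^m$. They are analytic on $(0,\infty)^m$,
so the two limit points coincide. Hence the vectors converge in distribution to a
law determined by $\Psi$, that is, by $(\alpha,\beta)$ and $u_1,\ldots,u_m$. Limits
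of consistent families of laws are consistent, and Kolmogorov's extension theorem
provides the process $\mathrm L_{\alpha,\beta}$. This proves Theorem~\ref{T2}.

\end{document}
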